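\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myque}[mydef]{Question}
\theoremstyle{plain}
\newtheorem{mysen}[mydef]{Theorem}
\newtheorem{mylem}[mydef]{Lemma}
\newtheorem{mypro}[mydef]{Proposition}
\newtheorem*{myclaim}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\new}{new}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uhr}{\upharpoonright}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\cl}{\text{-}cl}
\newcommand{\st}{\text{-}st}
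\newcommand{\bdd}{\text{-}bdd}

\title[The strength of a topological rainbow Ramsey theorem]{The Consistency Strength of a Topological Rainbow Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ramsey theory, rainbow, weakly compact cardinal, condensation, subcomplete forcing}

\begin{document}

\begin{abstract}
Jakob and Zhang used a supercompact cardinal to build a model in which every countable-to-one coloring of $[\omega_2]^2$ is injective on the pairs from some closed set of order type $\omega_1$. We prove that this statement is equiconsistent with the existence of a regular cardinal below which the weakly compact cardinals are stationary. The strength is the same if the rainbow set is only required to be stationary in its supremum. In the presence of $\CH$, it is the same even for two-to-one colorings. This answers a question of Jakob and Zhang. The lower bound comes from coloring pairs by their Skolem hulls, and the upper bound from a reflection principle for dominating families, which we obtain along an iteration of subcomplete forcings.
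\end{abstract}

\maketitle

\section{Introduction}

Given a coloring $c$ of the pairs from an ordinal, a set $A$ is \emph{$c$-rainbow} if $c$ is injective on $[A]^2$. Rainbow Ramsey theory looks for large rainbow sets under the assumption that every color class is small. In this paper largeness refers to the order topology.

\begin{mydef}[\cite{GZ}]
Let $i$ be a cardinal. A coloring $c\colon[\omega_2]^2\to\omega_2$ is \emph{$i$-bounded} if it takes each value at most $i$ times.
\begin{itemize}
\item $\omega_2\to^*(\omega_1\cl)^2_{i\bdd}$ says that every $i$-bounded coloring has a rainbow set of order type $\omega_1$ which is closed in its supremum.
\item $\omega_2\to^*(\omega_1\st)^2_{i\bdd}$ says that every $i$-bounded coloring has a rainbow set of order type $\omega_1$ which is stationary in its supremum.
\end{itemize}
\end{mydef}

Under $\CH$, Galvin constructed a $2$-bounded coloring of $[\omega_1]^2$ with no uncountable rainbow set (see \cite{Tod83}). Todorcevic \cite{Tod83} produced, without large cardinals, a model in which $\omega_1$ is a countable union of rainbow sets for every finite-to-one coloring. In particular, $\omega_2\to^*(\omega_1\st)^2_{2\bdd}$ has no large cardinal strength. Abraham, Cummings and Smyth \cite{ACS} showed that under Martin's Maximum, every finite-to-one coloring of $[\omega_2]^2$ has a closed rainbow set of order type $\omega_1$.

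For countable-to-one colorings, Garti and Zhang \cite{GZ} forced $\omega_2\to^*(\omega_1\st)^2_{\omega\bdd}$ from a huge cardinal, and observed that this relation makes $\omega_2$ Mahlo in $L$. The main theorem of Jakob and Zhang \cite[Theorem 1.5]{JZ} is that $\omega_2\to^*(\omega_1\cl)^2_{\omega\bdd}$ is consistent relative to a supercompact cardinal. They also obtained the stationary relation from a regular stationary limit of weakly compact cardinals \cite[Theorem 1.6]{JZ}. A gap remained for both relations, and they posed the following problem.

\begin{myque}[Question 9.1, \cite{JZ}]
Which large cardinal hypotheses are equiconsistent with $\omega_2\to^*(\omega_1\st)^2_{\omega\bdd}$ and with $\omega_2\to^*(\omega_1\cl)^2_{\omega\bdd}$?
\end{myque}

We answer both parts.

\begin{mysen}\label{thm:main}
The following are equiconsistent.
\begin{enumerate}
\item There is a regular uncountable cardinal $\kappa$ such that the weakly compact cardinals are stationary in $\kappa$.
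\item $\GCH$ and $\omega_2\to^*(\omega_1\cl)^2_{\omega\bdd}$.
\item $\omega_2\to^*(\omega_1\cl)^2_{\omega\bdd}$.
\item $\omega_2\to^*(\omega_1\st)^2_{\omega\bdd}$.
\item $\CH$ and $\omega_2\to^*(\omega_1\st)^2_{2\bdd}$.
\end{enumerate}
\end{mysen}

So the supercompact cardinal in \cite[Theorem 1.5]{JZ} can be replaced by a hypothesis compatible with $V=L$, and this hypothesis is optimal. By Todorcevic's theorem, $\CH$ cannot be dropped from (5). The two directions of Theorem \ref{thm:main} are the following.

\begin{mysen}\label{thm:lower}
Suppose that $\omega_2\to^*(\omega_1\st)^2_{\omega\bdd}$, or that $\CH$ holds and $\omega_2\to^*(\omega_1\st)^2_{2\bdd}$. Then $\{\nu<\omega_2:\nu\text{ is weakly compact in }L\}$ is stationary in $\omega_2$.
\end{mysen}

\begin{mysen}\label{thm:upper}
Suppose that $V=L$ and that the weakly compact cardinals are stationary in the regular uncountable cardinal $\kappa$. Then there is a $\kappa$-c.c.\ subcomplete forcing of size $\kappa$ which forces $\kappa=\omega_2$, $\GCH$ and $\omega_2\to^*(\omega_1\cl)^2_{\omega\bdd}$.
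\end{mysen}

For Theorem \ref{thm:lower} we color each pair by its Skolem hull. Let $\nu$ be the least supremum of a stationary rainbow set. If the points of this set are not weakly compact in $L$, we show that for almost every countable model $M$, some level of $L$ sees the height of the transitive collapse of $M\cap L_{\omega_3}$ as having cardinality exactly the image of $\nu$. If this happens for infinitely many $\nu$, the levels form an infinite descending sequence. This last step is reminiscent of the analysis of mutual stationarity in $L$ by Foreman and Magidor \cite{FM}.

For Theorem \ref{thm:upper} we handle a single coloring by the two-step forcing of Jakob and Zhang: partition $\omega_2$ into rainbow sets, then add a closed subset of a stationary piece. They also use Jensen's subcompleteness, in order to preserve $\CH$. To see that the first step preserves $\omega_2$, they need the iteration to be semiproper for towers of models, and this is the main use of supercompactness in their proof. We derive the preservation of $\omega_2$ from a reflection principle, and we show that subcompleteness is enough to secure this principle at every weakly compact stage. The model of \cite{JZ} also satisfies a forcing axiom, which we do not obtain.

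The paper is organized as follows.
\begin{enumerate}
\item Section \ref{sec:thin} extracts from either hypothesis of Theorem \ref{thm:lower} the existence of what we call thin sets.
\item Section \ref{sec:L} uses thin sets to find weakly compact cardinals in $L$.
\item Section \ref{sec:adding} introduces the reflection principle and uses it to add rainbow sets.
\item Section \ref{sec:preserve} proves two preservation lemmas for dominating families.
\item Section \ref{sec:main} carries out the iteration and proves the theorems above.
\item Section \ref{sec:questions} lists open questions.
\end{enumerate}

We end the introduction with some conventions. We write $c(\alpha,\gamma)$ for $c(\{\alpha,\gamma\})$ when $\alpha<\gamma$, and $\acc(A)$ for the set of nonzero $\delta<\sup A$ with $\sup(A\cap\delta)=\delta$. The set of ordinals below $\omega_2$ of cofinality $\mu$ is $E^{\omega_2}_\mu$. The letter $\chi$ denotes a sufficiently large regular cardinal. At an ordinal $\nu$ of cofinality $\omega_1$, Fodor's lemma says that a regressive function on a stationary subset of $\nu$ is bounded below $\nu$ on a stationary set.

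A coloring is \emph{normal} if pairs of the same color have the same maximum. Every $\omega$-bounded coloring of $[\omega_2]^2$ is normal on a club \cite[Lemma 1]{ACS}. The increasing enumeration of a club is continuous, so it suffices to prove $\omega_2\to^*(\omega_1\cl)^2_{\omega\bdd}$ for normal colorings.

\section{Skolem Hulls and Thin Sets}\label{sec:thin}

In this section and the next, $\omega_1,\omega_2,\omega_3$ are computed in $V$. By Jensen's global square theorem \cite{Jen72}, there is a sequence $\vec C=(C_\gamma)$, indexed by the limit ordinals $\gamma<\omega_2$ which are singular in $L$, such that:
\begin{itemize}
\item $C_\gamma$ is a club in $\gamma$ and $\otp(C_\gamma)<\gamma$;
\item if $\delta\in\acc(C_\gamma)$, then $\delta$ is singular in $L$ and $C_\delta=C_\gamma\cap\delta$.
\end{itemize}
A \emph{thread at $\nu$} is a club $C\subseteq\nu$ such that each $\gamma\in\acc(C)$ is singular in $L$ and satisfies $C_\gamma=C\cap\gamma$.

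Fix a well-order $<^*$ of $H(\omega_3)$. Given a club $E\subseteq\omega_2$, let
$$\cH_E:=(H(\omega_3),\in,<^*,\vec C,E),$$
where $\vec C$ and $E$ are constants. We write $\Sk(x)$ for the Skolem hull of a subset $x$ of this structure, and $\Sk(\alpha,\gamma)$ for $\Sk(\{\alpha,\gamma\})$. For $\alpha<\gamma<\omega_2$, put
$$\ell(\alpha,\gamma):=\Sk(\alpha,\gamma)\cap\omega_1,\qquad
[\alpha]_\gamma:=\{\alpha'<\gamma:\Sk(\alpha',\gamma)=\Sk(\alpha,\gamma)\}.$$
The sets $[\alpha]_\gamma$ partition $\gamma$ into countable pieces.

\begin{mylem}\label{lem:hulls}
\begin{enumerate}
\item Suppose that $X,Y\prec\cH_E$ and $X\cap\omega_1\subseteq Y$. If $z\in X\cap Y$ and $|z|\leq\aleph_1$, then $X\cap z\subseteq Y$.
\item If $\alpha<\gamma<\omega_2$, then $\Sk(\alpha,\gamma)=\Sk(\ell(\alpha,\gamma)\cup\{\gamma\})$. Hence for fixed $\gamma$ these models are linearly ordered by inclusion, and $\Sk(x\cup\{\gamma\})=\bigcup_{\alpha\in x}\Sk(\alpha,\gamma)$ for every nonempty $x\subseteq\gamma$.
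\end{enumerate}
\end{mylem}

\begin{proof}
For (1), assume $z\neq\emptyset$. The $<^*$-least surjection $e\colon\omega_1\to z$ belongs to both models, and $X\cap z=e[X\cap\omega_1]$. For (2), apply (1) with $z=\gamma$.
\end{proof}

\begin{mydef}
A set $A\subseteq\omega_2$ is \emph{$E$-thin} if it has order type $\omega_1$, it is stationary in $\nu=\sup A$, and there is $g\colon\nu\to\omega_1$ such that for all $\gamma\in A$ and $\alpha,\beta<\gamma$,
$$\beta,g(\beta)\in\Sk(\alpha,\gamma)\quad\Longrightarrow\quad A\cap\beta\cap[\alpha]_\gamma\text{ is finite}.$$
\end{mydef}

The second half of the next proof is Galvin's diagonalization, carried out inside each piece $[\alpha]_\gamma$.

\begin{mylem}\label{lem:thinexists}
Under either hypothesis of Theorem \ref{thm:lower}, there is an $E$-thin set for every club $E\subseteq\omega_2$.
\end{mylem}

\begin{proof}
The coloring $c(\alpha,\gamma)=(\gamma,[\alpha]_\gamma)$ is $\omega$-bounded and uses $\aleph_2$ colors. If $A$ is $c$-rainbow and $\gamma\in A$, then $A$ meets each $[\alpha]_\gamma$ in at most one point. This handles the first hypothesis.

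Now assume $\CH$. For each $\gamma$ and each piece $Z=[\alpha]_\gamma$, there are only countably many infinite sets of the form $y\cap Z$ with $y\in\Sk(\alpha,\gamma)$. Choose a two-element subset of each of them, in such a way that the chosen sets are pairwise disjoint. Let $c$ be a normal coloring such that, for distinct $\alpha',\alpha''<\gamma$, we have $c(\alpha',\gamma)=c(\alpha'',\gamma)$ exactly when $\{\alpha',\alpha''\}$ was chosen for $\gamma$. Then $c$ is $2$-bounded.

Let $A$ be a $c$-rainbow set of order type $\omega_1$, stationary in its supremum $\nu$. For $\beta<\nu$, let $g(\beta)$ be a preimage of $A\cap\beta$ under the $<^*$-least surjection $\omega_1\to[\beta]^{\leq\omega}$. If $\gamma\in A$ and $\beta,g(\beta)\in\Sk(\alpha,\gamma)$, then $A\cap\beta\in\Sk(\alpha,\gamma)$. The set $A\cap\beta\cap[\alpha]_\gamma$ includes no chosen pair, so it is finite.
\end{proof}

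Let $A$ be $E$-thin with supremum $\nu$ and witness $g$. Call a countable $M\prec H(\chi)$ \emph{suitable} if $\cH_E,A,g\in M$. In that case $M\cap H(\omega_3)\prec\cH_E$, and $A\cap\beta\subseteq M$ for all $\beta\in M\cap\nu$. Along a continuous $\in$-chain of suitable models of length $\omega_1$, the ordinals $\sup(M\cap\nu)$ enumerate a club in $\nu$. So stationarily many of them belong to $A$.

\begin{mypro}\label{pro:least}
Let $\nu$ be the least supremum of an $E$-thin set. Then $\nu\in\acc(E)$ and there is no thread at $\nu$. In particular, $\nu$ is regular in $L$.
\end{mypro}

\begin{proof}
Let $A$ be $E$-thin with supremum $\nu$ and witness $g$. Suppose that $E\cap\nu$ is bounded in $\nu$. Take a suitable $M$ with $\gamma:=\sup(M\cap\nu)\in A$, and let $\xi:=M\cap\omega_1$. Then $\epsilon:=\min(E\smallsetminus\nu)=\min(E\smallsetminus\gamma)$ belongs to $M\cap\Sk(0,\gamma)$, and so does the $<^*$-least surjection $e\colon\omega_1\to\epsilon$. We have $e[\xi]\cap\nu=M\cap\nu$, while for $\xi'<\xi$ the set $e[\xi']\cap\nu$ has an upper bound in $M\cap\nu$. Thus $\xi$ is the least ordinal such that $e[\xi]\cap\gamma$ is cofinal in $\gamma$. It follows that $\xi\in\Sk(0,\gamma)$, and hence $\xi\cup(M\cap\nu)\subseteq\Sk(0,\gamma)$. Choose $\beta\in M\cap\nu$ with $A\cap\beta$ infinite. Then $\beta,g(\beta)\in\Sk(0,\gamma)$ and $A\cap\beta\subseteq[0]_\gamma$, contradicting thinness.

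Next suppose that $C$ is a thread at $\nu$. Let $\pi\colon C\to\mu$ be its order isomorphism with an ordinal. For $\gamma\in\acc(C)$ we have $\pi(\gamma)=\otp(C_\gamma)<\gamma$, so $\mu<\nu$ by Fodor's lemma. The set $\bar A:=\pi[A\cap\acc(C)]$ has order type $\omega_1$ and is stationary in $\mu$. We check that $g\circ\pi^{-1}$ witnesses that $\bar A$ is $E$-thin, contrary to the minimality of $\nu$.

Let $\gamma\in A\cap\acc(C)$. The map $\pi\uhr(\gamma+1)$ is definable from $\gamma$ in $\cH_E$. So for every $\alpha\in C\cap\gamma$,
$$\Sk(\alpha,\gamma)=\Sk(\{\pi(\alpha),\pi(\gamma),\gamma\}).$$
Consequently $\pi^{-1}$ maps $[\pi(\alpha)]_{\pi(\gamma)}$ into $[\alpha]_\gamma$. Moreover, if $\beta\in C\cap\gamma$ and $\pi(\beta),g(\beta)\in\Sk(\pi(\alpha),\pi(\gamma))$, then $\beta,g(\beta)\in\Sk(\alpha,\gamma)$. In that case $\bar A\cap\pi(\beta)\cap[\pi(\alpha)]_{\pi(\gamma)}$ is finite, as required.

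Finally, if $\nu$ were singular in $L$, then $C_\nu$ would be a thread at $\nu$.
\end{proof}

\section{Weakly Compact Cardinals in $L$}\label{sec:L}

This section is devoted to the following theorem.

\begin{mysen}\label{thm:thin}
If there is an $E$-thin set for every club $E\subseteq\omega_2$, then stationarily many $\nu<\omega_2$ are weakly compact in $L$.
\end{mysen}

By a \emph{tree on $\gamma$} we mean a subset of ${}^{<\gamma}2$ which is closed under initial segments and has members of every length below $\gamma$. A \emph{branch} is a function $\gamma\to2$ whose proper initial segments all lie in the tree. An inaccessible $\gamma$ is weakly compact if and only if every tree on $\gamma$ has a branch. We start with a lemma that does not involve thin sets.

\begin{mylem}\label{lem:compare}
Let $\nu\in E^{\omega_2}_{\omega_1}$ be inaccessible in $L$. Let $M\prec H(\chi)$ be countable with $\nu\in M$, and suppose that $\gamma:=\sup(M\cap\nu)$ is not weakly compact in $L$. Let $N\prec H(\omega_3)$ satisfy $\gamma\in N$ and $M\cap L_\nu\subseteq N$. Then $Z\cap L_\gamma\in N$ for every constructible $Z\subseteq L_\nu$ which belongs to $M$.
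\end{mylem}

\begin{proof}
Note that $\gamma<\nu$ is a limit cardinal in $L$. Let
$$X:=\{f(x): f\in M\cap L_{\omega_3}\text{ is a function on }L_\nu\text{ and }x\in N\cap L_\gamma\}.$$
The set $N\cap L_\gamma$ is closed under pairing, so $X\prec L_{\omega_3}$ by the Tarski--Vaught test. Clearly $X$ includes $M\cap L_{\omega_3}$ and $N\cap L_\gamma$.

We claim that $X\cap L_\nu=N\cap L_\gamma$. Suppose that $f(x)\in L_\nu$, with $f$ and $x$ as above. Choose $\alpha\in M\cap\nu$ with $x\in L_\alpha$. Since $\nu$ is inaccessible in $L$, the function $f\cap(L_\alpha\times L_\nu)$ belongs to $M\cap L_\nu\subseteq N\cap L_\gamma$. Hence so does its value at $x$, in the sense that $f(x)\in N\cap L_\gamma$.

Let $\sigma\colon L_\theta\to L_{\omega_3}$ and $\tau\colon L_{\theta'}\to L_{\omega_3}$ invert the transitive collapses of $X$ and of $N\cap L$, and let $\bar\gamma:=\otp(N\cap\gamma)$. Then $\sigma(\bar\gamma)=\nu$ and $\tau(\bar\gamma)=\gamma$. The two maps agree on $L_{\bar\gamma}$, and they send $\bar\gamma$ cofinally into $\gamma$. If $Y\subseteq L_{\bar\gamma}$ lies in both domains, then $Y\cap L_\alpha\in L_{\bar\gamma}$ for all $\alpha<\bar\gamma$. Applying the two maps to these initial segments gives
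\begin{equation}\label{eq:agree}
\tau(Y)=\sigma(Y)\cap L_\gamma.
\end{equation}
If $\theta\leq\theta'$, we finish by taking $Y=\sigma^{-1}(Z)$.

Suppose instead that $\theta'<\theta$. Then $\bar\gamma$ is regular in $L_{\theta'}$, so $\gamma$ is inaccessible in $L$. By hypothesis and elementarity, there is a tree $U\in L_{\theta'}$ on $\bar\gamma$ such that $\tau(U)$ has no branch in $L$. But $\sigma(U)$ is a constructible tree on $\nu$, and by \eqref{eq:agree} any of its members of length $\gamma$ is a branch of $\tau(U)$. This is a contradiction.
\end{proof}

For the rest of the section, assume that the hypothesis of Theorem \ref{thm:thin} holds and that some club $E_0\subseteq\omega_2$ contains no weakly compact cardinal of $L$. By Proposition \ref{pro:least}, the cardinals of $L$ are unbounded in $\omega_2$. So we may assume that $E_0$ consists of cardinals of $L$ above $\omega_1$.

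Since Silver indiscernibles are weakly compact in $L$, $0^\sharp$ does not exist. By a theorem of Kunen, $0^\sharp$ exists if there is an elementary embedding $L_\alpha\to L_\beta$ with critical point below $|\alpha|$ (see \cite[Chapter 18]{Jech}). Applying this to the collapse of $X\cap L$, we get:
\begin{equation}\label{eq:kunen}
\text{if $X\prec H(\omega_3)$ and $X\cap\omega_2$ is uncountable, then $\omega_1\subseteq X$.}
\end{equation}

Fix a club $E\subseteq E_0$ and an $E$-thin set $A$, with witness $g$, whose supremum $\nu$ is least possible. By Proposition \ref{pro:least}, $\nu$ is inaccessible and not weakly compact in $L$. Fix a constructible tree $T$ on $\nu$ with no branch in $L$, and write $T_{<\delta}:=T\cap{}^{<\delta}2$. If $\delta$ is an infinite cardinal of $L$, then $T_{<\delta}=T\cap L_\delta$. From now on, suitable models are also required to contain $T$.

We need a substitute for $\vec C$ at the inaccessible cardinals of $L$ below $\nu$. The construction, and the direct limit argument in Lemma \ref{lem:wide}, are a coarse form of the standard construction of square sequences at cardinals which are not weakly compact in $L$; see \cite{Jen72,Tod87}.

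For limit $\delta<\nu$, let $\lambda_\delta\leq\nu$ be the least $\lambda>\delta$ such that $L_\lambda\models\ZFC^-$ and $L_\lambda$ contains both $T_{<\delta}$ and a branch of $T_{<\delta}$. For $\alpha<\delta$, let $X^\delta_\alpha$ be the Skolem hull of $\alpha\cup\{\delta,T_{<\delta}\}$ in $L_{\lambda_\delta}$. Put
$$K_\delta:=\{\alpha<\delta: X^\delta_\alpha\cap\delta=\alpha\text{ and }T_{<\alpha}\subseteq X^\delta_\alpha\}.$$
This set is definable in $H(\omega_3)$ from $\delta$ and $T_{<\delta}$.

\begin{mylem}\label{lem:K}
\begin{enumerate}
\item If $\delta<\nu$ is inaccessible in $L$, then $K_\delta$ is a club in $\delta$.
\item If $\alpha\in K_\delta$, then $K_\alpha=K_\delta\cap\alpha$. The inverse of the collapse of $X^\delta_\alpha$ is an elementary embedding $j_{\alpha\delta}\colon L_{\lambda_\alpha}\to L_{\lambda_\delta}$ which is the identity on $\alpha$ and sends $(\alpha,T_{<\alpha})$ to $(\delta,T_{<\delta})$. These embeddings commute.
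\end{enumerate}
\end{mylem}

\begin{proof}
For (1), work in $L$. The sequence $(X^\delta_\alpha)_{\alpha<\delta}$ is increasing and continuous, and its union includes $L_\delta\supseteq T_{<\delta}$. Each $X^\delta_\alpha$ and each $T_{<\alpha}$ has size less than $\delta$. The usual closure argument applies.

For (2), $\alpha$ is a limit ordinal, and the collapse of $X^\delta_\alpha$ sends $(\delta,T_{<\delta})$ to $(\alpha,T_{<\alpha})$. Its range is a level of $L$ by condensation. By elementarity, this level has the properties defining $L_{\lambda_\alpha}$ and no earlier level does. For $\alpha'<\alpha$, the map $j_{\alpha\delta}$ carries $X^\alpha_{\alpha'}$ onto $X^\delta_{\alpha'}$, and it fixes every member of $\alpha\cup T_{<\alpha}$. This gives both $K_\alpha=K_\delta\cap\alpha$ and commutativity.
\end{proof}

Let $A^*:=\acc(A)\cap E$, which is a club in $\nu$. Call $\delta\in\acc(A^*)$ \emph{wide} if $(A^*\cap\delta)\smallsetminus K_\delta$ is cofinal in $\delta$ and, in case $\delta$ is singular in $L$, so is $(A^*\cap\delta)\smallsetminus C_\delta$.

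\begin{mylem}\label{lem:wide}
The wide ordinals are unbounded in $\nu$.
\end{mylem}

\begin{proof}
Suppose not. By Fodor's lemma there are $\epsilon<\nu$ and an unbounded set $B\subseteq\acc(A^*)\smallsetminus(\epsilon+1)$ for which one of the following cases occurs.

\emph{Case 1: every $\delta\in B$ is singular in $L$ and satisfies $A^*\cap(\epsilon,\delta)\subseteq C_\delta$.} For $\delta<\delta'$ in $B$ we have $\delta\in\acc(C_{\delta'})$. So $\bigcup_{\delta\in B}C_\delta$ is a thread at $\nu$, contradicting Proposition \ref{pro:least}.

\emph{Case 2: every $\delta\in B$ satisfies $A^*\cap(\epsilon,\delta)\subseteq K_\delta$.} Then the maps $j_{\delta\delta'}$, for $\delta<\delta'$ in $B$, form a directed system. Its limit is well-founded because $\nu$ has uncountable cofinality, so we may identify the limit with a level of $L$. The map from $L_{\lambda_\delta}$ into the limit is the identity on $\delta$ and sends $(\delta,T_{<\delta})$ to $(\nu,T)$. Hence it sends a branch of $T_{<\delta}$ to a constructible branch of $T$, a contradiction.
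\end{proof}

The next lemma is the main use of thinness.

\begin{mylem}\label{lem:key}
Let $M$ be suitable and $\xi:=M\cap\omega_1$.
\begin{enumerate}
\item Suppose that $B\subseteq A\cap M$ and that $(A\cap\beta)\smallsetminus B$ is finite for every $\beta\in M\cap\nu$. Then $M\cap L_\nu\subseteq\Sk(B)$.
\item Suppose that $\gamma\in A$, $\gamma\geq\sup(M\cap\nu)$ and $\alpha_0\in A\cap M$. If $T_{<\gamma}\in\Sk(\alpha_0,\gamma)$, then $\ell(\alpha_0,\gamma)<\xi$.
\end{enumerate}
\end{mylem}

\begin{proof}
(1) Let $\zeta<\xi$. By \eqref{eq:kunen}, $\zeta$ lies in the hull of every tail of $A$. So there are pairwise disjoint finite sets $a_n\subseteq A$, for $n<\omega$, with $\zeta\in\Sk(a_n)$. We may choose this sequence in $M$. Its union is then bounded by a member of $M\cap\nu$, so some $a_n$ is included in $B$. Thus $\xi\subseteq\Sk(B)$. As $B$ is cofinal in $M\cap\nu$, we conclude by applying Lemma \ref{lem:hulls}(1) to $z=L_\alpha$ for $\alpha\in B$.

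(2) Write $N_\alpha:=\Sk(\alpha,\gamma)$ for $\alpha\in A\cap M$. By Lemma \ref{lem:hulls}(1) and thinness, if $\xi\subseteq N_\alpha$ and $\beta\in M\cap N_\alpha\cap\nu$, then
\begin{equation}\label{eq:down}
A\cap\beta\subseteq N_\alpha\quad\text{and}\quad A\cap\beta\cap[\alpha]_\gamma\text{ is finite}.
\end{equation}
Suppose toward a contradiction that $\xi\subseteq N_{\alpha_0}$.

\begin{myclaim}
There is $\alpha_1\in(A\cap M)\smallsetminus N_{\alpha_0}$.
\end{myclaim}

\begin{proof}
Otherwise, \eqref{eq:down} shows that part (1) applies to $B:=(A\cap M)\smallsetminus[\alpha_0]_\gamma$. So $\alpha_0\in\Sk(B)$, and by Lemma \ref{lem:hulls}(2) there is $\alpha\in B$ with $\alpha_0\in N_\alpha$. Since also $\alpha\in N_{\alpha_0}$, we get $\alpha\in[\alpha_0]_\gamma$, which is absurd.
\end{proof}

Let $\alpha\in A\cap M$ with $\alpha\geq\alpha_1$. By \eqref{eq:down} we have $\alpha\notin N_{\alpha_0}$, and therefore $N_{\alpha_0}\subseteq N_\alpha$. So \eqref{eq:down} applies to $N_\alpha$ and gives $A\cap\alpha\subseteq N_\alpha$. Thus the models $N_\alpha$ are $\subseteq$-nondecreasing from $\alpha_1$ onward. If now $\beta\in M\cap N_\alpha\cap\nu$, then $A\cap[\alpha,\beta)\subseteq[\alpha]_\gamma$. Using \eqref{eq:down} once more, we conclude that for all $\alpha\in A\cap M$ with $\alpha\geq\alpha_1$,
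\begin{equation}\label{eq:short}
\beta\in M\cap N_\alpha\cap\nu\quad\Longrightarrow\quad A\cap[\alpha,\beta)\text{ is finite}.
\end{equation}

By Lemma \ref{lem:wide}, choose a wide $\delta\in M$ above $\alpha_1$. Let
$$N:=\bigcup\{N_\alpha:\alpha\in A\cap[\alpha_1,\delta)\}\prec\cH_E.$$
By \eqref{eq:short}, $\delta\notin N$. Let $\eta$ be the least ordinal in $N$ above $\delta$. Then $\eta\leq\gamma$ and $\sup(N\cap\eta)=\delta$. Since $\delta\in E$ and $E\in N$, the set $E\cap\eta$ is unbounded in $\eta$. So $\eta$ is a limit cardinal of $L$.

Let $C:=C_\eta$ if $\eta$ is singular in $L$, and $C:=K_\eta$ otherwise. In both cases $C$ is a club in $\eta$, and $C\in N$ because $T_{<\gamma}\in N$. Hence $\delta\in\acc(C)$, and $C\cap\delta$ equals $C_\delta$ or $K_\delta$ respectively. In particular $C\cap\delta\in M$.

Choose $\alpha_2\in A\cap[\alpha_1,\delta)$ with $C\in N_{\alpha_2}$. As $\delta$ is wide, there is $\delta'\in A^*\cap(\alpha_2,\delta)$ outside $C$. As $C$ is closed, there is $\alpha\in A\cap[\alpha_2,\delta')$ with $C\cap[\alpha,\delta']=\emptyset$. Now $\beta:=\min(C\smallsetminus\alpha)$ satisfies $\delta'<\beta<\delta$, and it belongs to both $M$ and $N_\alpha$. Since $\delta'\in\acc(A)$, this contradicts \eqref{eq:short}.
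\end{proof}

Although $A$ is only stationary, the next proposition applies to a club of models.

\begin{mypro}\label{pro:level}
There is $\zeta<\omega_1$ with the following property. Let $M$ be suitable with $\zeta\in M$, let $\pi$ be its transitive collapse map, and let $\theta:=\pi(\omega_3)$. Then there is $\theta'>\theta$ such that
$$L_{\theta'}\models\text{``$\pi(\nu)$ is a cardinal and $|\theta|=\pi(\nu)$''}.$$
\end{mypro}

\begin{proof}
Take a continuous $\in$-chain $(M_i)_{i<\omega_1}$ of suitable models. For stationarily many $i$ we have $M_i\cap\omega_1=i$ and $\gamma_i:=\sup(M_i\cap\nu)\in A\cap E$. Fix such an $i$. By Lemma \ref{lem:key}(1), the model $\Sk((A\cap M_i)\cup\{\gamma_i\})$ includes $M_i\cap L_\nu$. By Lemma \ref{lem:compare}, it contains $T_{<\gamma_i}$. So $T_{<\gamma_i}\in\Sk(\alpha,\gamma_i)$ for some $\alpha\in A\cap M_i$, and $\ell(\alpha,\gamma_i)<i$ by Lemma \ref{lem:key}(2). Fodor's lemma now gives $\zeta<\omega_1$ such that
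$$T_{<\gamma}\in\Sk(\zeta\cup\{\gamma\})\quad\text{for unboundedly many }\gamma\in A.$$

Let $M$ be suitable with $\zeta\in M$. Put $\xi:=M\cap\omega_1$ and $\delta:=\sup(M\cap\nu)$. Choose $\gamma\geq\delta$ as in the display, and let $N:=\Sk((A\cap M)\cup\{\gamma\})$. By Lemma \ref{lem:key}(1) we have $M\cap L_\nu\subseteq N$. In particular $\xi\subseteq N$ and $T_{<\gamma}\in N$.

If some $\alpha\in A\cap M$ had $\ell(\alpha,\gamma)\geq\xi$, then $T_{<\gamma}$ would belong to $\Sk(\alpha,\gamma)$, contradicting Lemma \ref{lem:key}(2). Hence $N\cap\omega_1=\xi$. Applying Lemma \ref{lem:hulls}(1) to $z=L_\alpha$ for $\alpha\in A\cap M$, we obtain $N\cap L_\delta=M\cap L_\nu$.

Let $\eta\leq\gamma$ be the least ordinal in $N\smallsetminus\delta$. Since $\delta$ is a cardinal of $L$ and $|\eta|^L\in N$, the ordinal $\eta$ is a cardinal of $L$. Moreover $N\cap L_\eta=M\cap L_\nu$ and $T_{<\eta}\in N$. Let $\pi'\colon N\cap L\to L_{\theta'}$ be the transitive collapse. Then $\pi$ and $\pi'$ agree on $M\cap L_\nu$, so
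$$\pi'(\eta)=\pi(\nu)\quad\text{and}\quad\pi'(T_{<\eta})=\pi(T).$$
In particular $\pi(\nu)$ is a cardinal in $L_{\theta'}$. Since $\eta<\nu$, the tree $T_{<\eta}$ has a branch in $L$. So $\pi(T)$ has a branch $b\in L_{\theta'}$, while it has none in $L_\theta$. Inside $L_{\theta'}$, which is elementarily equivalent to $L_{\omega_3}$, the function $b$ belongs to some $L_\beta$ with $|\beta|=\pi(\nu)$. Then $\pi(\nu)<\theta<\beta<\theta'$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thin}]
Starting from $E_0$, let $\nu_n$ be the least supremum of an $E_n$-thin set, and let $E_{n+1}:=E_0\smallsetminus(\nu_n+1)$. By Proposition \ref{pro:least}, the $\nu_n$ are strictly increasing. Choose one countable $M\prec H(\chi)$ to which Proposition \ref{pro:level} applies for every $E_n$. Let $\pi$ and $\theta$ be as there, and let $\theta_n$ be the ordinal $\theta'$ obtained for $E_n$.

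We have $\pi(\nu_n)<\pi(\nu_{n+1})<\theta$, so $\pi(\nu_{n+1})$ is not a cardinal in $L_{\theta_n}$. But it is a cardinal in $L_{\theta_{n+1}}$. Hence $\theta_{n+1}<\theta_n$ for every $n$, which is impossible. So no club $E_0$ as above exists.
\end{proof}

\section{Adding Rainbow Sets}\label{sec:adding}

We turn to the upper bound. The following principle takes the place of the game-theoretic hypothesis of \cite[Section 3]{JZ}.

\begin{mydef}
A countable set $b$ of ordered pairs \emph{dominates} a function $h\colon\eta\to\eta$ if $b\subseteq\eta\times\eta$ and $h(\alpha)<\beta$ for all $(\alpha,\beta)\in b$. A family $\cB$ of countable sets of ordered pairs is \emph{dominating at $\eta$} if every $h\colon\eta\to\eta$ is dominated by a member of $\cB$.

The principle $\DR$ says that every family which is dominating at $\omega_2$ is dominating at some $\eta\in E^{\omega_2}_{\omega_1}$.
\end{mydef}

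Fix a normal $\omega$-bounded coloring $c$ of $[\omega_2]^2$. Up to minor changes, the next poset is the one from \cite[Section 3]{JZ}, which adapts posets from \cite{Tod83,ACS}.

\begin{mydef}
A condition in $\dP_c$ is a pair $p=(\cM_p,l_p)$ such that:
\begin{enumerate}
\item $\cM_p$ is a countable set, linearly ordered by $\in$, of models $N\prec H(\omega_3)$ with $|N|=\aleph_1$ and $\omega_1\subseteq N$;
\item $l_p$ is a countable partial function from $\omega_2$ to $\omega_1$ whose fibers are $c$-rainbow;
\item if $\alpha<\beta$ and $l_p(\alpha)=l_p(\beta)$, then some $N\in\cM_p$ contains $\alpha$ but not $\beta$.
\end{enumerate}
The order is reverse inclusion in both coordinates.
\end{mydef}

\begin{mysen}\label{thm:partition}
Assume $\CH$ and $\DR$. Then $\dP_c$ is countably closed, preserves $\omega_2$, and forces that some stationary subset of $E^{\omega_2}_\omega$ is $c$-rainbow.
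\end{mysen}

\begin{proof}
The coordinatewise union of a descending $\omega$-sequence of conditions is a condition. Any ordinal can be added to $\dom(l_p)$ with an unused value. So the generic function partitions $\omega_2^V$ into $\aleph_1$ rainbow sets. If $\omega_2$ is preserved, one of them has stationary intersection with $E^{\omega_2}_\omega$.

By $\CH$, every element of $H(\chi)$ belongs to a countably closed $M\prec H(\chi)$ of size $\aleph_1$ with $c\in M$. Fix such an $M$, and let $M^*:=M\cap H(\omega_3)$ and $\delta:=M\cap\omega_2$. Any condition in $M$ can be extended by adding $M^*$ to its first coordinate. So it suffices to show that a condition containing $M^*$ is $(M,\dP_c)$-generic. Let $D\in M$ be open dense, and let $r\in D$ with $M^*\in\cM_r$. We must find $q\in D\cap M$ compatible with $r$.

The pair $r_0:=(\cM_r\cap M,l_r\uhr\delta)$ is a condition in $M$. For $q\leq r_0$, let $\new(q):=\dom(l_q)\smallsetminus\dom(l_{r_0})$ and
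$$b_q:=(\{0\}\times\new(q))\cup\{(\alpha,\beta)\in\new(q)^2:\alpha<\beta\text{ and }l_q(\alpha)=l_q(\beta)\}.$$
The family $\cB:=\{b_q:q\in D,\ q\leq r_0\}$ belongs to $M$.

\begin{myclaim}
$\cB$ is dominating at $\omega_2$.
\end{myclaim}

\begin{proof}
By elementarity it suffices to show that $b_r$ dominates each $h\colon\omega_2\to\omega_2$ in $M$. If $\beta\in\new(r)$, then $h(0)<\delta\leq\beta$. Suppose that $\alpha<\beta$ lie in $\new(r)$ and $l_r(\alpha)=l_r(\beta)$. Take $N\in\cM_r$ containing $\alpha$ but not $\beta$. Since $\alpha\geq\delta$, we have $M^*\subseteq N$. Thus $h\in N$ and $h(\alpha)<N\cap\omega_2\leq\beta$.
\end{proof}

By $\DR$ and elementarity, $\cB$ is dominating at some $\eta\in M\cap E^{\omega_2}_{\omega_1}$. For $\alpha<\omega_2$, let
$$F(\alpha):=\{\beta:\exists\gamma\in\dom(l_r)\ (\alpha,\beta<\gamma\text{ and }c(\alpha,\gamma)=c(\beta,\gamma))\},$$
and let $F^*:=\bigcup\{F(\alpha):\alpha\in\dom(l_r)\}$. These sets are countable, so
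$$h(\alpha):=\sup\big(\eta\cap(F(\alpha)\cup F^*)\big)$$
defines a function $h\colon\eta\to\eta$. Choose $b\in\cB$ dominating $h$. It is a countable subset of $M$, so $b\in M$. Hence $b=b_q$ for some $q\in D\cap M$ with $q\leq r_0$.

We check that $(\cM_q\cup\cM_r,l_q\cup l_r)$ is a condition. Since $q\in M$ extends $r_0$, the first coordinate is an $\in$-chain and the second is a function. Clause (3) holds because $M^*$ separates the points below $\delta$ from the remaining points.

If clause (2) fails, then by normality some fiber contains $\alpha<\beta<\gamma$ with $c(\alpha,\gamma)=c(\beta,\gamma)$. As $q$ is a condition, $\gamma\geq\delta$. So $\gamma\in\dom(l_r)$, and therefore $\beta\in F(\alpha)$ and $\alpha\in F(\beta)$. As $r$ is a condition, at least one of $\alpha,\beta$ lies in $\new(q)$. If exactly one does, it belongs to $F^*\cap\eta$ and yet exceeds $h(0)$. If both do, then $\beta$ belongs to $F(\alpha)\cap\eta$ and yet exceeds $h(\alpha)$. Both cases are impossible.
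\end{proof}

For a stationary $S\subseteq E^{\omega_2}_\omega$, let $\dP(S)$ be the poset of increasing continuous functions from countable successor ordinals into $S$, ordered by extension. It preserves $\omega_1$ and adds a subset of $S$ of order type $\omega_1$ which is closed and cofinal in $\omega_2^V$ (see \cite{FMS}). So under $\CH$ and $\DR$, a closed $c$-rainbow set of order type $\omega_1$ is added by $\dP_c*\dP(\dot S)$, where $\dot S$ names a set as in Theorem \ref{thm:partition}.

\section{Preserving Dominating Families}\label{sec:preserve}

To obtain $\DR$, we need families which are dominating at some stage of an iteration to remain so afterwards.

\begin{mylem}\label{lem:closed}
Assume $\CH$, and let $\cB$ be dominating at $\eta=\omega_2$. Then $\cB$ remains dominating at $\eta$ after any countably closed forcing.
\end{mylem}

\begin{proof}
Let $\dP$ be countably closed, and let $p\in\dP$ force $\dot h\colon\eta\to\eta$. Choose a $\subseteq$-increasing sequence $(W_\alpha)_{\alpha<\eta}$ of countably closed elementary submodels of $H(\chi)$ of size $\aleph_1$, with $\dP,p,\dot h,\alpha\in W_\alpha$. Let $h(\alpha):=W_\alpha\cap\eta$, and let $b\in\cB$ dominate $h$.

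Going through $\dom(b)$ in increasing order, choose descending conditions $p_\alpha\in W_\alpha$ below $p$ such that $p_\alpha$ decides $\dot h(\alpha)$. This is possible because the earlier conditions form a countable chain which belongs to $W_\alpha$. The decided value lies in $W_\alpha$, so it is below $h(\alpha)$. Any lower bound of $p$ and the $p_\alpha$ forces that $b$ dominates $\dot h$.
\end{proof}

We now recall what we need about subcomplete forcing, all of which is due to Jensen \cite{Jen14}. A transitive model $\bar N$ of $\ZFC^-$ is \emph{full} if there is $\gamma>0$ such that $L_\gamma(\bar N)\models\ZFC^-$ and every function in $L_\gamma(\bar N)$ from an element of $\bar N$ into $\bar N$ has its range in $\bar N$. The definition of subcompleteness of a complete Boolean algebra $\dB$ includes the following requirement, for all sufficiently large $\theta$.

\begin{enumerate}
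\item[$(\star)$] Let $N=L_\tau[Y]\models\ZFC^-$, with $Y$ as a predicate, where $\theta<\tau$ and $H(\theta)\subseteq N$. Let $\sigma\colon\bar N\to N$ be elementary, where $\bar N$ is countable, transitive and full, and let $\sigma(\bar\theta,\bar\dB,\bar s)=(\theta,\dB,s)$. If $\bar G$ is $\bar\dB$-generic over $\bar N$, then some condition forces that there is an elementary $\sigma'\colon\bar N\to N$ with $\sigma'(\bar\theta,\bar\dB,\bar s)=(\theta,\dB,s)$ and $\sigma'[\bar G]\subseteq\dot G$.
\end{enumerate}

\begin{mysen}[Jensen]\label{thm:jensen}
\begin{enumerate}
\item Countably closed forcings are subcomplete, as are two-step iterations of subcomplete forcings. Subcomplete forcings add no reals.
\item Under $\CH$, the poset $\dP(S)$ is subcomplete for every stationary $S\subseteq E^{\omega_2}_\omega$.
\item Let $(\dB_i)_{i\leq\kappa}$ be a revised countable support (RCS) iteration of complete Boolean algebras. Suppose that for each $i<\kappa$ we have $\dB_i\neq\dB_{i+1}$, the quotient $\dB_{i+1}/\dot G_i$ is forced to be subcomplete, and $\dB_{i+1}$ forces $|\dB_i|\leq\aleph_1$. Then each $\dB_j$ is subcomplete, and $\dB_j/\dot G_i$ is forced to be subcomplete whenever $i\leq j\leq\kappa$.
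\end{enumerate}
\end{mysen}

\begin{mylem}\label{lem:subcomplete}
Let $\cB$ be dominating at $\eta\in E^{\omega_2}_{\omega_1}$. Then $\cB$ remains dominating at $\eta$ after any subcomplete forcing.
\end{mylem}

\begin{proof}
Let $\dB$ be subcomplete, and let $p$ force $\dot h\colon\eta\to\eta$. Fix a bijection $e\colon\omega_1\to\eta$. Let $\dot C$ name the club of all $\xi<\omega_1$ such that $e[\xi]$ is closed under $\dot h$, and let $R:=\{(u,\xi):u\Vdash\xi\in\dot C\}$. All conditions below extend $p$.

Take a large $\theta$, a regular $\tau>|H(\theta)|$, and a bounded $Y\subseteq\tau$ with $H(\theta)\subseteq N:=L_\tau[Y]$. Then $N$ is full, as witnessed by $L_{\tau^+}[Y]$. Let $(M_i)_{i<\omega_1}$ be a continuous chain of countable elementary submodels of $H(\chi)$ containing all these objects, with $(M_j)_{j\leq i}\in M_{i+1}$. Let $\xi_i:=M_i\cap\omega_1$. By elementarity, the transitive collapse of each $M_i\cap N$ is full.

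\begin{myclaim}
Let $F\subseteq\dB\cap M_k$ be an $M_k$-generic filter and let $q\in F$. Then some $r\leq q$ forces that $\dot C$ contains $\xi_k$, as well as every $\xi<\xi_k$ which a member of $F$ forces into $\dot C$.
\end{myclaim}

\begin{proof}
Apply $(\star)$ to the collapse of $M_k\cap N$, the image of $F$ under this collapse, and $s=(q,R)$. Let $r$ be the resulting condition. It forces $q\in\dot G$, so $r\leq q$. The embedding $\sigma'$ fixes each $\xi<\xi_k$, because $\xi$ is countable in its domain. So if $u\in F$ and $(u,\xi)\in R$, and $\bar u$ is the collapse of $u$, then $\sigma'(\bar u)$ is a member of the generic filter which forces $\xi\in\dot C$. By the genericity of $F$, such ordinals $\xi$ are cofinal in $\xi_k$. Hence $r$ also forces $\xi_k\in\dot C$.
\end{proof}

We show by induction on $k<\omega_1$ that for all $i\leq k$, every $q\in M_i$ has an extension forcing $\{\xi_j:i\leq j\leq k\}\subseteq\dot C$. If $k=i$, this follows from the claim. If $k>i$ is a successor, then by induction and elementarity $q$ has an extension in $M_k$ forcing $\{\xi_j:i\leq j<k\}\subseteq\dot C$, and we apply the claim to this extension.

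Suppose that $k>i$ is a limit. Enumerate the open dense subsets of $\dB$ in $M_k$ as $(D_n)_{n<\omega}$. Choose $i=k_0<k_1<\cdots$ cofinal in $k$, such that each $k_{n+1}$ is a successor and $D_n\in M_{k_{n+1}}$. Let $q_0:=q$. Given $q_n\in M_{k_n}$, use the induction hypothesis and elementarity to find $q_{n+1}\leq q_n$ in $D_n\cap M_{k_{n+1}}$ forcing $\{\xi_j:k_n\leq j<k_{n+1}\}\subseteq\dot C$. The $q_n$ generate an $M_k$-generic filter, and the claim completes the induction.

Finally, for $\alpha<\eta$ let $h(\alpha):=\sup e[\xi_j]$, where $j$ is least with $\alpha\in e[\xi_j]$. Since $\eta$ has cofinality $\omega_1$, we have $h\colon\eta\to\eta$. Let $b\in\cB$ dominate $h$, and choose $k$ with $\dom(b)\subseteq e[\xi_k]$. An extension of $p$ forcing $\{\xi_j:j\leq k\}\subseteq\dot C$ also forces $\dot h(\alpha)\leq h(\alpha)$ for all $\alpha\in\dom(b)$. So it forces that $b$ dominates $\dot h$.
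\end{proof}

\section{The Main Theorems}\label{sec:main}

Theorem \ref{thm:lower} is the combination of Lemma \ref{lem:thinexists} and Theorem \ref{thm:thin}. It remains to carry out the iteration.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $W$ be the set of weakly compact cardinals below $\kappa$, and note that $\kappa$ is inaccessible. Since $V=L$, the principle $\diamondsuit_\kappa(W)$ holds \cite{Jen72}. So we can fix sets $a_\nu\subseteq V_\nu$, for $\nu\in W$, such that every $R\subseteq V_\kappa$ satisfies $R\cap V_\nu=a_\nu$ for stationarily many $\nu\in W$.

We define an RCS iteration $(\dB_i)_{i\leq\kappa}$, starting from the trivial algebra. The quotient $\dB_{i+1}/G_i$ is the completion of the following poset of $V[G_i]$.
\begin{enumerate}
\item Suppose that $i\in W$, that $\CH$, $\DR$ and $i=\omega_2=|\dB_i|$ hold in $V[G_i]$, and that
$$c_i:=\{x:\exists p\in G_i\ (p,x)\in a_i\}$$
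is a normal $\omega$-bounded coloring $[i]^2\to i$. Then use $\dP_{c_i}*\dP(\dot S)$, as described at the end of Section \ref{sec:adding}.
\item Otherwise, use $\Coll(\omega_1,|\dB_i|+\aleph_1)$.
\end{enumerate}

Theorem \ref{thm:jensen} shows that all stages and all quotients are subcomplete. In particular, $\omega_1$ and $\CH$ are preserved throughout. We may arrange that $\dB_i\in V_\mu$ whenever $i<\mu\leq\kappa$ and $\mu$ is inaccessible. Direct limits are taken at inaccessible stages and at stages of cofinality $\omega_1$. Hence for inaccessible $\mu\leq\kappa$, the algebra $\dB_\mu$ is $\mu$-c.c.\ (see \cite[Section 2.2]{FS} for these facts about RCS limits). It follows that $\dB_\mu=\bigcup_{i<\mu}\dB_i\subseteq V_\mu$ and that $\dB_\mu$ forces $\mu=\omega_2$. Counting names shows that $\dB_\kappa$ forces $\GCH$.

\begin{myclaim}
If $\nu\in W$, then $\dB_\nu$ forces $\DR$.
\end{myclaim}

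\begin{proof}
Let $p\in\dB_\nu$ force that $\dot\cB$ is dominating at $\nu$. Let $Q\subseteq V_\nu$ consist of the triples $(i,r,\dot b)$ such that $i<\nu$, $r$ is a condition in $\dB_i$, $\dot b\in V_\nu$ is a $\dB_i$-name for a countable subset of $i\times i$, and $r\Vdash_{\dB_\nu}\dot b\in\dot\cB$. By the chain condition, every countable subset of $\nu\times\nu$ in the extension appears at a stage below $\nu$. So the following statement holds for $\eta=\nu$.
\begin{quote}
$\eta$ is inaccessible and $p\in\dB_\eta$. For every $h\colon\eta\to\eta$ and every condition $q\leq p$ in $\dB_\eta$, there is $(i,r,\dot b)\in Q\cap V_\eta$ such that $r\leq q$ and $r$ forces, in $\dB_i$, that $(h\uhr i)(\alpha)<\beta$ for all $(\alpha,\beta)\in\dot b$.
\end{quote}
This is a $\Pi^1_1$ statement about $(V_\eta,\in,(\dB_i)_{i<\eta},Q\cap V_\eta,p)$. Let $\eta$ be least such that it holds. Weakly compact cardinals are $\Pi^1_1$-indescribable, so $\eta\notin W$. In particular $\eta<\nu$.

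Let $G_\nu$ be generic with $p\in G_\nu$. In $V[G_\eta]$, define
$$\cB_\eta:=\{\dot b^{G_i}:(i,r,\dot b)\in Q\cap V_\eta\text{ and }r\in G_i\}.$$
Then $\cB_\eta\subseteq\dot\cB^{G_\nu}$. By density, every $h\colon\eta\to\eta$ from $V$ is dominated by a member of $\cB_\eta$. By the $\eta$-chain condition, every function $\eta\to\eta$ in $V[G_\eta]$ is pointwise bounded by one from $V$. So $\cB_\eta$ is dominating at $\eta$ in $V[G_\eta]$, where $\eta=\omega_2$ and $\CH$ holds.

Since $\eta\notin W$, the next step is $\Coll(\omega_1,\eta)$. By Lemma \ref{lem:closed}, $\cB_\eta$ is dominating at $\eta$ in $V[G_{\eta+1}]$, where $\eta$ has size and cofinality $\omega_1$. By Lemma \ref{lem:subcomplete}, it is still dominating at $\eta$ in $V[G_\nu]$. Hence so is $\dot\cB^{G_\nu}$.
\end{proof}

Let $\dot c$ be a $\dB_\kappa$-name for a normal $\omega$-bounded coloring $[\kappa]^2\to\kappa$, and let
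$$R:=\{(p,x)\in\dB_\kappa\times([\kappa]^2\times\kappa):p\Vdash\check x\in\dot c\}.$$
By the chain condition, club many $\nu<\kappa$ have the following property: for every $a\in[\nu]^2$, some $\dB_i$ with $i<\nu$ includes a maximal antichain of conditions deciding $\dot c(a)$, with all values below $\nu$. Choose such a $\nu\in W$ with $a_\nu=R\cap V_\nu$.

Let $G$ be $\dB_\kappa$-generic and $c:=\dot c^G$. Then $c_\nu=c\uhr[\nu]^2$. This coloring is normal and $\omega$-bounded in $V[G_\nu]$, since $\omega_1$ is preserved. By the claim, case (1) applies at stage $\nu$. So $V[G_{\nu+1}]$ contains a $c$-rainbow club in $\nu$ of order type $\omega_1$, and this set is as required in $V[G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A weakly compact cardinal is weakly compact in $L$, so (1) passes from $V$ to $L$. By Theorem \ref{thm:upper}, the consistency of (1) therefore implies that of (2). Statement (2) implies (3) and (5), and (3) implies (4). If (4) or (5) holds, then Theorem \ref{thm:lower} shows that $\omega_2^V$ witnesses (1) in $L$.
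\end{proof}

\section{Open Questions}\label{sec:questions}

Under $\CH$, Theorem \ref{thm:main} gives the strength of both the closed and the stationary relation for every bound $2\leq i\leq\omega$. For finite $i$, our lower bound uses $\CH$ in Lemma \ref{lem:thinexists}, and we have not determined what happens to the closed relation without it.

\begin{myque}
Is $\omega_2\to^*(\omega_1\cl)^2_{2\bdd}$ consistent relative to a Mahlo cardinal?
\end{myque}

The proof of Theorem \ref{thm:partition} needs each color class to be bounded below ordinals of cofinality $\omega_1$. It therefore does not apply to the ${<}\,\omega_2$-type bounded colorings of \cite{GZ}, where only the order types of the classes are bounded by a fixed ordinal below $\omega_2$.

\begin{myque}
Suppose that every ${<}\,\omega_2$-type bounded normal coloring of $[\omega_2]^2$ has a rainbow set of order type $\omega_1$ which is stationary in its supremum. Must $0^\sharp$ exist?
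\end{myque}

\end{document}
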